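# Procrustes Flow needs no initialization phase: near-optimal matrix sensing by plain gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that plain factorized gradient descent, with a constant step size and a small Gaussian initialization, recovers a matrix of dimension $n$, rank $r$ and condition number $\kappa$ from $nr\,\mathrm{polylog}(n\kappa)$ Gaussian measurements. Accuracy $\epsilon$ takes $\kappa\,\mathrm{polylog}(n\kappa)\log(1/\epsilon)$ iterations. The algorithm uses no singular value decomposition, injected noise or fresh samples. The best previous sample bounds were $nr^2\kappa^4$ from a random start and $nr\kappa^2$ from a spectral start. The result covers positive semidefinite and rectangular matrices, and extends to overparameterized factors.

## 1. The problem and previous results

We observe $y=\mathcal A(M_\star)=(\langle A_i,M_\star\rangle)_{i\le m}$, where $M_\star$ has nonzero singular values $\sigma_1\ge\dots\ge\sigma_r$. Put $\kappa=\sigma_1/\sigma_r$. There are two models.

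* **PSD.** Here $M_\star\succeq0$ is $n\times n$ and the $A_i$ are symmetric. We minimize $\frac14\|\mathcal A(UU^\top)-y\|^2$ and write $M_t=U_tU_t^\top$.
* **Rectangular.** Here $M_\star$ is $n_1\times n_2$ and $n=n_1+n_2$. We minimize $\frac12\|\mathcal A(UV^\top)-y\|^2+\frac18\|U^\top U-V^\top V\|_F^2$ and write $M_t=U_tV_t^\top$.

The factors have $k$ columns, with $r\le k\le n$. For $k=r$ these are the Procrustes Flow objectives of Tu, Boczar, Simchowitz, Soltanolkotabi and Recht [1], with balancing weight $1/8$ in place of $1/16$.

The restricted isometry constant $\delta_q$ is the least number with $\big|\|\mathcal A(D)\|^2-\|D\|_F^2\big|\le\delta_q\|D\|_F^2$ for all $D$ of rank at most $q$ (symmetric $D$ in the PSD model). *Gaussian measurements* have independent $N(0,1/m)$ entries. In the PSD model they are symmetric, with off-diagonal variance $1/(2m)$.

The main theorem of [1] gives geometric convergence from $O(nr)$ measurements. It first requires $O(\log(r\kappa))$ projected gradient steps in the full matrix space, each with a truncated SVD. Later guarantees that drop this phase pay polynomial factors in $r$ or $\kappa$. The iteration counts below omit logarithms.

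| Result | Initialization | Measurements | Iterations |
|---|---|---|---|
| Tu et al. [1] | repeated SVD projections | $nr$ | $\kappa$ |
| Tu et al. [1] | spectral | $nr^2\kappa^2$ | $\kappa$ |
| Stöger–Zhu [2], PSD | spectral | $nr\kappa^2$ | $\kappa^2$ |
| Riemannian and scaled methods [3–5] | spectral | $nr\kappa^2$ | $1$ |
| Stöger–Soltanolkotabi [6], PSD | random | $nr^2\kappa^4$ | $\kappa^4$ |
| Soltanolkotabi–Stöger–Xie [7] | random | $nr^2\kappa^6$ | $\kappa^8$ |
| Wind [8], $k\gtrsim n$ | random | $nr^2\kappa^4$ | $\kappa^4$ |
| **This paper** | **random** | $nr\,\mathrm{polylog}(n\kappa)$ | $\kappa$ |

The results [7, 8] do not use a balancing term. With fresh measurements at every step, [8] needs $\tilde O(nr\kappa^8)$ in total. Landscape theorems such as [9] hold with $O(nr)$ measurements and give rates for noisy gradient methods. They give no rate for plain gradient descent, which can take exponential time on general strict-saddle functions [10].

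Removing the dependence on $\kappa$ from the sample complexity is posed as an open problem in [2, 4]. Obtaining linear dependence on $r$ from a random start is left open in [6]. We settle both for randomly initialized gradient descent, up to logarithmic factors.

## 2. Results

**Theorem 1.** There is an absolute constant $\ell_0$ for which the following holds in both models. Fix $M_\star$, let $\ell\ge\max(\ell_0,\log n)$, and put $T=\lfloor e^\ell\rfloor$. Run gradient descent with step size $\eta$ from factors with independent $N(0,\alpha^2)$ entries, where
$$e^{-\ell}\le\eta\sigma_1\le\ell^{-14},\qquad \ell^5\le\log\frac1{\alpha\sqrt\eta}\le2\ell^5 .$$
Assume one of the following:

* **(G)** $\mathcal A$ is Gaussian, independent of the initialization, and $m\ge nr\ell^{30}$.
* **(R)** $\mathcal A$ is deterministic and $\delta_{4r}\le\ell^{-15}/\sqrt r$.

Then, with probability at least $1-3e^{-\ell}$:

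**(a)** $\|M_t-M_\star\|\le36\ell^5/(\eta t)$ for $1\le t<T$.

**(b)** If $t_\star:=\lceil80\ell^5/(\eta\sigma_r)\rceil<T$, then for $t_\star\le t<T$,
$$\|M_t-M_\star\|_F^2\le\sigma_r^2\Big[(1-\eta\sigma_r/80)^{t-t_\star}+e^{-\ell^4}\Big].$$

**(c)** If also $k=r$, then (b) holds for all $t\ge t_\star$, without the term $e^{-\ell^4}$.

Take $\ell=C\log(2n\kappa)$ and $\eta\sigma_1\asymp\ell^{-14}$. Then $t_\star=O(\kappa\ell^{19})<T$, which gives the statement in the abstract. No eigenvalue gaps are assumed, and part (a) does not involve $\kappa$ at all.

Condition (R) removes the factor $\kappa^{-2}$ from the isometry conditions of [6, 8], at a logarithmic cost. Its dependence on $r$ is necessary.

**Proposition 2.** Consider the PSD model with $n=k=r$ and $M_\star=I$. Let $0<\delta<1$ and $q:=\delta\sqrt{r-1}\ge4$. There is a map $\mathcal A$, with all isometry constants at most $\delta$, having the following property. If $\eta\le1/(2q)$ and $\|U_0\|\le e^{-L_0}$ with $L_0\ge2$, then $\|M_t-M_\star\|\ge1/2$ for all $t\le qL_0/(8\eta)$.

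In particular, Theorem 1(a) becomes false if (R) is weakened to $\delta_{4r}\le C/\sqrt r$ for a large constant $C$.

The logarithmic exponents in Theorem 1 are large and have not been optimized. The SVD-based scheme of [1], and spectral initialization when $\kappa$ is bounded, still use fewer measurements by logarithmic factors.

**Idea of the proof.** Linear dependence on $r$ comes from the virtual sequences of [2], which need the trajectory to be stable under small changes of $\mathcal A$. From a random start this stability is the main obstacle, because the initial signal is much smaller than the rest of the initial point.

We therefore write the initial point as $O^\top\xi$, where the orthogonal matrix $O$ depends on the trajectory. Each row of $O$ is fixed just before the corresponding row of $\xi$ starts to matter. This keeps $O^\top\xi$ exactly Gaussian. When $\xi$ is held fixed instead of the initial point, the trajectory is stable up to logarithmic factors.

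We also use the lifting of [1], the classical linearization of Riccati equations, and Levinson's method of asymptotic integration (see [11]). Treating discretization error as a perturbation follows [8].

**Conventions.** $C$ denotes absolute constants, and $\ell_0$ is large compared with them. The norm $\|K\|_{(2r)}$ is the Euclidean norm of the $2r$ largest singular values, padded with zeros if necessary. The symbol $\|\cdot\|_\circ$ stands for either the operator norm $\|\cdot\|$ or $\|\cdot\|_{(2r)}$. A dot denotes the derivative along a path of parameters, never a time derivative. We write $\Pi\{\cdots\}$ for a coordinate projection, and $\mathrm{clip}(x;a,b)$ for the point of $[a,b]$ nearest to $x$.

## 3. Reduction to a Riccati recursion

### 3.1 A common form

In the PSD model put
$$W=\sqrt\eta\,U,\qquad M=\eta M_\star,\qquad B_i=A_i,\qquad c=1,\qquad\mathcal P=\mathrm{Id}.$$
In the rectangular model write $\mathrm{Sym}(K)=\begin{pmatrix}0&K\\K^\top&0\end{pmatrix}$, let $\mathcal P$ be the projection onto the off-diagonal blocks, and put
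$$W=\sqrt{\eta/2}\begin{pmatrix}U\\V\end{pmatrix},\qquad M=\eta\,\mathrm{Sym}(M_\star),\qquad B_i=\mathrm{Sym}(A_i)/\sqrt2,\qquad c=2.$$

On symmetric matrices define $\mathcal B(D)=(\langle B_i,D\rangle)_i$ and $\mathcal E=c(\mathcal P-\mathcal B^*\mathcal B)$. Write $M=M_+-M_-$ for the decomposition into positive and negative parts. Computing the gradient gives, in both models,
$$W_{t+1}=(I+M-X_t+E_t)W_t,\qquad X_t=W_tW_t^\top,\qquad E_t=\mathcal E(X_t-M_+).\tag{1}$$
In both the operator and Frobenius norms,
$$\|M_t-M_\star\|\le(2/\eta)\|X_t-M_+\|.\tag{2}$$

The entries of $W_0$ are independent $N(0,e^{-2L})$, with $\ell^5\le L\le3\ell^5$. We work in a basis where $M=\mathrm{diag}(\nu_1,\dots,\nu_n)$ with $\nu_1\ge\dots\ge\nu_n$. Then $\nu_i=\eta\sigma_i$ for $i\le r$ and $\nu_i\le0$ for $i>r$. Put $\mu=\|M\|=\eta\sigma_1$.

Polarization gives $|\langle\mathcal ED,D'\rangle|\le2\delta_{4r}\|D\|_F\|D'\|_F$ when both ranks are at most $2r$. For Gaussian measurements, $\delta_{4r}\le C\sqrt{(nr+\ell)/m}$ with probability at least $1-e^{-\ell}$ in our range of $m$ ([12]; see also [2, Lemma 2.2]). Hence, on that event in case (G) and always in case (R),
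$$\|\mathcal ED\|_{(2r)}\le\delta\|D\|_F\qquad(\operatorname{rank}D\le2r).\tag{3}$$
Here $\delta=\ell^{-14}$ in case (G) and $\delta=\ell^{-14}/\sqrt r$ in case (R). Splitting into rank-one terms also gives $\|\mathcal ED\|_{(2r)}\le\delta n\|D\|$ for every symmetric $D$.

### 3.2 The recursion

Define
$$N=(I-M_-)(I+2M_+)^{1/2}=e^\Lambda,\qquad \mathcal F(X,E)=(I+M-X+E)(I+2X)^{1/2}-N.$$
The entries $\lambda_i$ of the diagonal matrix $\Lambda$ are nonincreasing. They satisfy $\nu_i/2\le\lambda_i\le\nu_i$ for $i\le r$ and $\lambda_i\le0$ for $i>r$.

We have $\mathcal F(M_+,0)=0$. The power series of $(1-x)\sqrt{1+2x}$ has no linear term. Therefore, if $\|X\|,\|X'\|\le7\mu$ and $\|E'\|\le\mu$,
$$\|\mathcal F(X,E)-\mathcal F(X',E')\|_\circ\le C\mu\|X-X'\|_\circ+2\|E-E'\|_\circ.\tag{4}$$

For any sequence $F=(F_0,\dots,F_{T-1})$ of $n\times n$ matrices and any $W\in\mathbb R^{n\times k}$, define $X_t(F,W)$ by
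$$X_0=WW^\top,\qquad X_{t+1}=(N+F_t)X_t(I+2X_t)^{-1}(N+F_t)^\top.\tag{5}$$
Gradient descent is the case $W=W_0$ and $F_t=\mathcal F(X_t,E_t)$.

Let $\Psi_t=(N+F_{t-1})\cdots(N+F_0)$, with $\Psi_0=I$. Then
$$X_t=Y_tG_t^{-1}Y_t^\top,\qquad Y_t=\Psi_tW,\qquad G_t=I+2\sum_{q<t}Y_q^\top Y_q.\tag{6}$$
This follows by induction, because $X=YG^{-1}Y^\top$ implies $X(I+2X)^{-1}=Y(G+2Y^\top Y)^{-1}Y^\top$.

Put
$$\varepsilon=\ell^{-13},\qquad\theta=1/\ell,\qquad\gamma_0=\mu,\qquad\gamma_s=\min(\mu,L/s).$$
Then $\gamma_s\ge e^{-\ell}$ for $s\le T$, and $\sum_{s<T}\gamma_s\le C\ell^6$. Call $F$ **admissible** if $\|F_s\|\le\varepsilon\gamma_s$ for all $s$. Write
$$[F]_t=\max_{s<t}\|F_s\|_\circ/\gamma_s,\qquad[F]_0=0.$$

A smooth matrix function $K(F)$ of admissible $F$ is **$b$-tame** if $K(0)=I$ and $\|\dot K\|_\circ\le b[\dot F]_T$ for both norms. In that case $\|K-I\|\le b\varepsilon$. If $K$ depends only on $F_0,\dots,F_{t-1}$, we may replace $[\dot F]_T$ by $[\dot F]_t$. We only use $b\le C\ell^{10}$, so $b\varepsilon\le1/4$. Consequently the inverse of a $b$-tame function, and the product of two, are $Cb$-tame.

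## 4. Two changes of basis

Let $\mathrm{up}(K)$ be the strictly upper triangular part of $K$, and let $\mathrm{low}(K)=K-\mathrm{up}(K)$. We use two standard facts, valid in every unitarily invariant norm.

**(F1)** Both truncations have norm at most $C\ell$. Indeed, recursive halving writes $\mathrm{up}(K)$ as a sum of $\lceil\log_2n\rceil$ terms. Each is a block-diagonal part of $K$ multiplied by coordinate projections.

**(F2)** Let $x$ be diagonal with nonincreasing entries. Then $K\mapsto e^{-x}Ke^x$ is a contraction on upper triangular matrices, and $K\mapsto e^xKe^{-x}$ is a contraction on lower triangular matrices. Both maps multiply $K_{ij}$ by $e^{-|x_i-x_j|}$. This equals the average of $e^{\mathrm iwx}Ke^{-\mathrm iwx}$ over a standard Cauchy variable $w$.

**Lemma 3.** For $0\le s\le t\le T$ there are $C\ell^7$-tame matrices $P_s^t$, depending only on $F_0,\dots,F_{t-1}$, such that $R_t:=(P_0^t)^{-1}$ is upper triangular and
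$$\Psi_s=P_s^tN^sR_t.$$
Moreover, let $0\le s,t\le T$ and let $\psi$ be nondecreasing and $\min(s,t)$-Lipschitz. Then $e^{\psi(\Lambda)}R_sR_t^{-1}e^{-\psi(\Lambda)}$ is $C\ell^7$-tame.

*Proof.* Fix $t$. With $H_q=F_qP_qN^{-1}$, consider the linear system
$$P_s=I+\sum_{q<s}N^{s-1-q}\,\mathrm{low}(H_q)\,N^{q+1-s}-\sum_{q=s}^{t-1}N^{s-1-q}\,\mathrm{up}(H_q)\,N^{q+1-s}\qquad(0\le s\le t).$$
Write it as $P=I+\mathcal K_FP$. By (F1) and (F2),
$$\max_s\|(\mathcal K_FP)_s\|_\circ\le C\ell\sum_{q<t}\|F_qP_q\|_\circ.$$
So $\mathcal K_F$ has norm at most $C\ell^7\varepsilon\le1/4$, and there is a unique solution. Its derivative is $(1-\mathcal K_F)^{-1}\mathcal K_{\dot F}P$, which proves tameness.

The matrix $P_0$ is upper triangular, and $P_{s+1}N=(N+F_s)P_s$. This gives the factorization of $\Psi_s$.

For the last claim let $q=\min(s,t)$. The matrix $N^qR_sR_t^{-1}N^{-q}=(P_q^s)^{-1}P_q^t$ is upper triangular and $C\ell^7$-tame. Apply (F2) with $x=q\Lambda-\psi(\Lambda)$. ∎

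Direction $i\le r$ becomes significant at about time $L/\lambda_i$. We freeze row $i$ of $R_t$ slightly earlier.

Let $\mathcal G$ consist of $T$ and the integers $\lfloor(1+\theta)^j\rfloor\le T$ for $j\ge0$. Then $|\mathcal G|\le C\ell^2$. Let $\tau_i$ be the largest $\tau\in\mathcal G$ with $\tau\lambda_i\le(1-\theta)L$. The $\tau_i$ are nondecreasing in $i$. The grid point following $\tau$ is at most $(1+\theta)(\tau+1)$, so
$$\tau_i<T\ \Longrightarrow\ \tau_i\lambda_i\ge(1-3\theta)L\ \text{ and }\ i\le r;\qquad\quad\tau_i>s\ \Longrightarrow\ s\lambda_i\le(1-\theta)L.\tag{7}$$

Let $\Theta$ be the matrix whose $i$th row is the $i$th row of $R_{\tau_i}$. Gram–Schmidt gives $\Theta=HO$, with $O=O(F)$ orthogonal and $H$ lower triangular with positive diagonal. By construction,
$$\text{row $i$ of $O$ depends only on the $F_s$ with $s<\tau_i$.}\tag{8}$$

Define $\Phi_s=R_sO^\top$ and the diagonal weights
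$$a_s=e^{\phi_s(\Lambda)},\qquad\phi_s(\lambda)=L+(1-5\theta)\,\mathrm{clip}(s\lambda-L;-6\ell,6\ell).$$
Up to an absolute constant factor, the $i$th entry of $a_s$ is $\exp\mathrm{clip}(s\lambda_i;L-6\ell,L+6\ell)$.

**Lemma 4.** For $s\le T$, both $\Phi_s$ and $a_s\Phi_sa_s^{-1}$ are $C\ell^{10}$-tame. Moreover,
$$\big\|\Pi\{i:s\lambda_i\ge(1-\theta/2)L\}\;\Phi_s\;\Pi\{j:\tau_j>s\}\big\|\le2e^{-\ell^4/4}.\tag{9}$$

*Proof.* We first show that $e^{\phi(\Lambda)}\Phi_se^{-\phi(\Lambda)}$ is $C\ell^{10}$-tame whenever $\phi$ is nondecreasing and
$$\phi(\lambda_i)-\phi(\lambda_j)\le\min(s,\tau_i)(\lambda_i-\lambda_j)\qquad(i<j).\tag{10}$$
We use the factorization $\Phi_s=(\Theta R_s^{-1})^{-1}H$.

Let $\Pi^\tau=\Pi\{i:\tau_i=\tau\}$. Then $\Theta=\sum_{\tau\in\mathcal G}\Pi^\tau R_\tau$ is $C\ell^9$-tame. Differentiating $HH^\top=\Theta\Theta^\top$ shows that $H^{-1}\dot H$ is the lower triangular part, with halved diagonal, of
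$$H^{-1}(\dot\Theta\Theta^\top+\Theta\dot\Theta^\top)H^{-\top}.$$
Since $\|H^{\pm1}\|=\|\Theta^{\pm1}\|\le2$, (F1) shows that $H$ is $C\ell^{10}$-tame. By (F2), so is $e^{\phi(\Lambda)}He^{-\phi(\Lambda)}$.

For each $\tau$ with $\Pi^\tau\neq0$, put
$$\psi(\lambda)=\max_{i:\tau_i=\tau}\big\{\phi(\lambda_i)-\min(s,\tau)(\lambda_i-\lambda)_+\big\}.$$
This function is nondecreasing and $\min(s,\tau)$-Lipschitz. By (10), $\psi(\lambda_j)\le\phi(\lambda_j)$ for every $j$, with equality when $\tau_j=\tau$. Hence
$$\Pi^\tau e^{\phi(\Lambda)}\Theta R_s^{-1}e^{-\phi(\Lambda)}=\Pi^\tau\big[e^{\psi(\Lambda)}R_\tau R_s^{-1}e^{-\psi(\Lambda)}\big]e^{(\psi-\phi)(\Lambda)}.$$
The bracket is tame by Lemma 3, and the last factor is a contraction independent of $F$. Summing over $\tau$ shows that $e^{\phi(\Lambda)}\Theta R_s^{-1}e^{-\phi(\Lambda)}$ is $C\ell^9$-tame. This proves the claim. We apply it to three functions.

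1. The function $\phi=0$ satisfies (10) trivially.

2. For $\phi=\phi_s$, (10) is clear if $\tau_i\ge(1-5\theta)s$. Otherwise (7) gives $s\lambda_i\ge(1+2\theta)L$. If the left side of (10) is nonzero, then $s\lambda_j<L+6\ell\le(1+\theta)L$. Thus $\tau_i(\lambda_i-\lambda_j)\ge\theta L/4\ge12\ell$, which exceeds the oscillation of $\phi_s$.

3. For $\phi(\lambda)=\frac12\mathrm{clip}(s\lambda;(1-\theta)L,(1-\theta/2)L)$, (10) is clear if $\tau_i\ge s/2$. Otherwise $s\lambda_i\ge3L/2$, and a nonzero left side forces $s\lambda_j\le L$. Then $\tau_i(\lambda_i-\lambda_j)\ge L/4$, which again exceeds the oscillation.

By (7), the third function differs by $\theta L/4\ge\ell^4/4$ between the two index sets in (9). This proves (9). ∎

## 5. Sensitivity and tracking

Put $z=e^{-L+4\ell}$ and $\mathcal T_s=\{i:s\lambda_i>L-6\ell\}$. Call $Z\in\mathbb R^{n\times k}$ **$s$-good** if

* $\|Z\|\le z$, and
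* the submatrix of rows in $\mathcal T_s$, if nonempty, has a right inverse of norm at most $e^{L+4\ell}$.

A $t$-good matrix is $s$-good for all $s\le t$. Let $\underline a_s$ be diagonal with entries $\exp\min(s\lambda_i^+,L+6\ell)$. Note that $\underline a_s\preceq Ca_s$.

**Lemma 5 (sensitivity).** Let $(F,W)$ vary along a smooth path with $F$ admissible, and let $t\le T$. For each $s\le t$, fix $h_s\in\{s,\dots,t\}$ and put $Z_s=R_{h_s}W$. Suppose that at a given point of the path, for all $s\le t$,
$$Z_s\text{ is }s\text{-good},\qquad\|X_s-M_+\|\le6\gamma_s,\qquad\dot Z_s=\rho_sZ_s+\zeta_s.$$
Then at that point
$$\frac{\|\dot X_t\|_\circ}{\gamma_t}\le C\ell^8[\dot F]_t+C\max_{s\le t}\Big(\sqrt L\,\|a_s\rho_sa_s^{-1}\|_\circ+e^\ell\|\underline a_s\zeta_s\|_F\Big).$$

*Proof.* Write $f=[\dot F]_t$ and $x=\max_{s\le t}\|\dot X_s\|_\circ/\gamma_s$. Let $\Pi_s=\Pi\{i:s\lambda_i\le C_1L\}$, with an absolute constant $C_1\ge1$ chosen below.

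*Step 1: directions with large eigenvalues are damped.* Put $\Xi=N(I+2M_+)^{-1}=e^{-|\Lambda|}$ and $\Xi_q=(N+F_q)(I+2X_q)^{-1}$. Differentiating (5) gives
$$\dot X_{q+1}=\Xi_q\dot X_q\Xi_q^\top+\dot F_qX_q\Xi_q^\top+\Xi_qX_q\dot F_q^\top.$$
Since $\|\Xi_q-\Xi\|\le C\gamma_q$, this equals
$$\Xi\dot X_q\Xi+\dot F_qM_+\Xi+\Xi M_+\dot F_q^\top+\mathrm{Rem}_q,\qquad\|\mathrm{Rem}_q\|_\circ\le C\gamma_q^2(x+f).$$

Suppose $\Pi_s\ne I$. Then $\gamma_s=L/s$ and $C_1\gamma_s\le1$. Iterate the recursion from $\lceil s/2\rceil$ to $s$. On this interval $\gamma_q\le2\gamma_s$. Also,
$$\|M_+\Xi^j\|\le1/j\quad(j\ge1),\qquad\|\Xi^j(I-\Pi_s)\|\le e^{-jC_1\gamma_s}.$$
We obtain, with $C$ independent of $C_1$,
$$\|\dot X_s(I-\Pi_s)\|_\circ\le\gamma_s\big(2e^{-C_1L/3}x+C\ell f+C(x+f)/C_1\big).$$
Choose $C_1$ so that the coefficient of $x$ is at most $1/4$. Since $\dot X_s$ is symmetric,
$$\|\dot X_s\|_\circ\le\|\Pi_s\dot X_s\Pi_s\|_\circ+2\|\dot X_s(I-\Pi_s)\|_\circ.$$
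It follows that
$$x\le2\max_{s\le t}\|\Pi_s\dot X_s\Pi_s\|_\circ/\gamma_s+C\ell f.\tag{11}$$

It remains to bound the block $\Pi_s\dot X_s\Pi_s$. Fix $s$, and drop the subscript $s$ from $Z,G,\Pi,\gamma,a,\underline a,\rho,\zeta,\mathcal T$. With $P_q=P_q^{h_s}$, Lemma 3 and (6) give
$$Y_q=P_qN^qZ,\qquad G=I+Z^\top\tilde\Gamma Z,\qquad\tilde\Gamma=2\sum_{q<s}N^qP_q^\top P_qN^q.$$
Let $\Gamma=2\sum_{q<s}N^{2q}$ and $Q=ZG^{-1}Z^\top$. Then $\Gamma/4\preceq\tilde\Gamma\preceq4\Gamma$. Since $G\succeq Z^\top(z^{-2}I+\tilde\Gamma)Z$,
$$Q\preceq(z^{-2}I+\tilde\Gamma)^{-1}.\tag{12}$$
The hypothesis on $X_s$ gives
$$\|X_s\Pi\|\le C\gamma,\qquad\|\Pi Y_sG^{-1/2}\|\le C\sqrt\gamma.\tag{13}$$
The derivative of $X_s$ is the sum of a contribution from the $P_q$ and a contribution from $Z$.

*Step 2: variation of the $P_q$.* Put $K_q=\dot P_qP_q^{-1}$, so $\|K_q\|_\circ\le C\ell^7f$. The contribution is
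$$K_sX_s+X_sK_s^\top-2Y_sG^{-1}\Big(\sum_{q<s}Y_q^\top(K_q+K_q^\top)Y_q\Big)G^{-1}Y_s^\top.$$
By (12), for $q<s$,
$$\|Y_qG^{-1/2}\|^2\le C\max_i\frac{e^{2q\lambda_i}}{\Gamma_{ii}}\le C\Big(\frac1{q+1}+\frac1{s-q}\Big).$$
These bounds sum to at most $C\ell$. With (13), the contribution to $\|\Pi\dot X_s\Pi\|_\circ$ is at most $C\ell^8\gamma f$.

*Step 3: variation of $Z$.* The contribution to $\Pi\dot X_s\Pi$ is $J\dot ZG^{-1}Y_s^\top\Pi$ plus its transpose, where
$$J=\Pi P_sN^s(I-Q\tilde\Gamma).$$
We claim that
$$\|J\underline a^{-1}\|\le C\sqrt L,\qquad\|aZG^{-1/2}\|\le C\sqrt\gamma.\tag{14}$$

For the first bound, write
$$J=\Pi P_sN^s-(\Pi Y_sG^{-1/2})(G^{-1/2}Z^\top\tilde\Gamma^{1/2})\tilde\Gamma^{1/2}.$$
The middle factor has norm at most $1$, and $\tilde\Gamma\preceq8s\,e^{2s\Lambda_+}$. Hence
$$\|Je^{-s\Lambda_+}\|\le C+C\sqrt{\gamma s}\le C\sqrt L.$$
This handles the columns with $s\lambda_i\le L+6\ell$.

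The remaining columns lie in $\mathcal T$. Let $\Pi_{\mathcal T}$ be the corresponding projection. We have $JZ=\Pi Y_sG^{-1}$, which has norm at most $C$. Also $\|J(I-\Pi_{\mathcal T})Z\|\le C\sqrt L\,e^{L-6\ell}z\le C\sqrt L$. Therefore $\|J\Pi_{\mathcal T}Z\|\le C\sqrt L$. Multiplying by the right inverse gives $\|J\Pi_{\mathcal T}\|\le C\sqrt L\,e^{L+4\ell}$. This proves the first bound in (14).

For the second bound, the rows outside $\mathcal T$ contribute at most $Ce^{L-6\ell}z\le\sqrt\gamma$. For $i\in\mathcal T$,
$$\Gamma_{ii}=(e^{2s\lambda_i}-1)/\nu_i\ge e^{2s\lambda_i}/(2\nu_i).$$
So (12) gives
$$\|\Pi_{\mathcal T}aZG^{-1/2}\|^2\le C\max_{i\in\mathcal T}\nu_ie^{-2(s\lambda_i-L-6\ell)_+}\le C\min(\mu,L/s).$$
This proves (14).

Now substitute $\dot Z=\rho Z+\zeta$. By (13) and (14), the contribution of Step 3 is at most
$$C\sqrt L\,\gamma\,\|a\rho a^{-1}\|_\circ+C\sqrt{L\gamma}\,\|\underline a\zeta\|_F.$$
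Since $\sqrt{L\gamma}\le e^\ell\gamma$, inequality (11) completes the proof. ∎

**Lemma 6 (tracking).** If $F$ is admissible and $R_tW$ is $t$-good, then
$$\|X_t(F,W)-M_+\|\le6\gamma_t,\qquad\sigma_{r+1}(X_t(F,W))\le e^{-L}.$$

*Proof.* Put $Z=R_t(F)W$. At most $r$ eigenvalues of $N$ exceed $1$, so $\sigma_{r+1}(X_t)\le\sigma_{r+1}(P_t^tN^tZ)^2\le4z^2\le e^{-L}$.

For the first claim, begin with the unperturbed solution $X_s^0=X_s(0,Z)$, $s\le t$. By (12) and the formula for $\Gamma_{ii}$,
$$X_s^0\preceq\mathrm{diag}\Big(\frac{e^{2s\lambda_i}}{z^{-2}+\Gamma_{ii}}\Big)\preceq\mathrm{diag}\big(\max(\nu_i,z^2)\big).$$
Thus $B:=M_++z^2I-X_s^0\succeq0$.

Let $\mathcal H=\{i:s\lambda_i\ge2L\}$. For $i\in\mathcal H$, choose $v$ with $\|v\|\le e^{L+4\ell}$ such that $Zv$ agrees with $e_i$ on $\mathcal T_s$. Outside $\mathcal T_s$ we have $\Gamma_{jj}z^2\le2se^{-4\ell}\le1$. Hence $v^\top G_sv\le\Gamma_{ii}+2\|v\|^2$. By Cauchy–Schwarz,
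$$(X_s^0)_{ii}\ge\frac{(e_i^\top Y_sv)^2}{v^\top G_sv}\ge\frac1{1/\nu_i+2z^2}\ge\nu_i-2z^2.$$
So the $\mathcal H$ block of $B$ has trace at most $3nz^2$. The complementary diagonal block has norm at most $4\gamma_s+z^2$. The norm of a PSD matrix is at most the sum of the norms of its two diagonal blocks. Therefore $\|X_s^0-M_+\|\le5\gamma_s$.

Now follow the path $(uF,\ R_t(uF)^{-1}Z)$ for $0\le u\le1$. Apply Lemma 5 in operator norm with all $h_s=t$, so that $\dot Z_s=0$. Its proof bounds $x=\max_{s\le t}\|\dot X_s\|/\gamma_s$. As long as $\max_{s\le t}\|X_s-M_+\|/\gamma_s\le6$, this maximum therefore changes at rate at most $C\ell^8\varepsilon\le1/2$. It starts at $5$ or less, so it never reaches $6$. ∎

From now on we take $h_s=s$ and $\|\cdot\|_\circ=\|\cdot\|_{(2r)}$. By Lemma 6, the hypothesis on $X_s$ in Lemma 5 then follows from goodness.

## 6. An auxiliary process

Let $\xi\in\mathbb R^{n\times k}$ have independent $N(0,e^{-2L})$ entries, independent of $\mathcal A$. Call $\xi$ **regular** if $\|\xi\|_F\le e^{-L+3\ell}$ and its first $r$ rows have least singular value at least $e^{-L-3\ell}$.

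This has probability at least $1-e^{-\ell}$. The norm bound follows from Markov's inequality. For the other bound, a standard Gaussian $r\times r$ matrix has least singular value below $u$ with probability at most $r^{3/2}u$, because some row must then lie within $u\sqrt r$ of the span of the others.

Let $\xi^{[t]}$ be $\xi$ with the rows satisfying $\tau_i>t$ set to zero. Define
$$\mathcal X_t(F)=X_t\big(F,\ O(F)^\top\xi^{[t]}\big).$$
By (8), this depends only on $F_0,\dots,F_{t-1}$ and $\xi^{[t]}$. Put $\omega=e^{-\ell^4/5}$.

**Lemma 7.** Let $\xi$ be regular, let $t<T$, and let $F,F'$ be admissible. Then:

(a) $\operatorname{rank}\mathcal X_t(F)\le r$ and $\|\mathcal X_t(F)-M_+\|\le6\gamma_t$.

(b) $\|\mathcal X_t(F)-\mathcal X_t(F')\|_F\le\ell^{13}\gamma_t[F-F']_t$.

(c) $\|X_t(F,O(F)^\top\xi)-\mathcal X_t(F)\|_{(2r)}\le\omega\gamma_t$.

*Proof.* Put $\xi(u)=\xi^{[t]}+u(\xi-\xi^{[t]})$ for $0\le u\le1$. With $W=O^\top\xi(u)$ we have $Z_s=\Phi_s\xi(u)$.

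Let $s\le t$ and $\mathcal I=\{i:\tau_i\le s\}$. By (7), $\mathcal T_s\subset\mathcal I\subset\{1,\dots,r\}$. Since $\|\Phi_s-I\|\le1/4$, the $\mathcal T_s\times\mathcal I$ block of $\Phi_s$ has least singular value at least $1/2$. By (9), the $\mathcal T_s\times\mathcal I^c$ block has norm at most $2e^{-\ell^4/4}$. Hence
$$\|Z_s\|\le2e^{-L+3\ell},\qquad\sigma_{\min}(\text{rows }\mathcal T_s\text{ of }Z_s)\ge\tfrac14e^{-L-3\ell}.\tag{15}$$
In particular $Z_s$ is $s$-good.

Part (a) follows from Lemma 6, since $\xi^{[t]}$ has at most $r$ nonzero rows.

For (b), take $u=0$ and move along the segment from $F$ to $F'$. Then $\rho_s=\dot\Phi_s\Phi_s^{-1}$ and $\zeta_s=0$. We may set both sequences to zero from time $t$ on, so Lemma 4 gives $\|a_s\rho_sa_s^{-1}\|_{(2r)}\le C\ell^{10}[F-F']_t$. Lemma 5 gives the constant $C\ell^{10}\sqrt L\le\ell^{13}$. The difference has rank at most $2r$, so its Frobenius and $(2r)$-norms agree.

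For (c), fix $F$ and vary $u$. Then $\rho_s=0$ and $\zeta_s=\Phi_s(\xi-\xi^{[t]})$. Split the rows according to whether $s\lambda_i\ge(1-\theta/2)L$. By (9),
$$\|\underline a_s\zeta_s\|_F\le\big(2e^{L+6\ell-\ell^4/4}+2e^{(1-\theta/2)L}\big)\|\xi\|_F\le4e^{9\ell-\ell^4/4}.$$
Lemma 5 gives (c). ∎

Define the **auxiliary process** recursively, for $t<T$, by
$$\hat X_t=\mathcal X_t(\hat F),\qquad\hat E_t=\mathcal E(\hat X_t-M_+),\qquad\hat F_t=\mathcal F(\hat X_t,\hat E_t).$$
If this value of $\hat F_t$ has norm greater than $\varepsilon\gamma_t$, reset it to zero. Thus $\hat F$ is always admissible, and $\hat F_t$ is a function of $\mathcal E$ and $\xi^{[t]}$.

**Lemma 8.** With probability at least $1-3e^{-\ell}$, the matrix $\xi$ is regular, (3) holds, no reset occurs, and
$$\|\hat E_t\|+\|\hat F_t\|\le C\ell^{-14}\gamma_t\qquad(t<T).$$

*Proof.* By (4) and Lemma 7(a), the bound on $\hat E_t$ implies the bound on $\hat F_t$ and rules out a reset. In case (R), the bound on $\hat E_t$ follows from (3) and $\|\hat X_t-M_+\|_F\le6\sqrt{2r}\,\gamma_t$.

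In case (G) we use virtual sequences as in [2]. Take a $1/4$-net $\mathcal N$ of the unit sphere with $|\mathcal N|\le9^n$. For symmetric $E$,
$$\|E\|\le2\max_{w\in\mathcal N}|w^\top Ew|.$$
The range of $\mathcal E$ lies in that of $\mathcal P$, so we may discard every $w$ with $\mathcal P(ww^\top)=0$. For the other $w$, put
$$\Omega_w=\frac{\mathcal P(ww^\top)}{\|\mathcal P(ww^\top)\|_F},\qquad\mathcal Q_wD=D-\langle\Omega_w,D\rangle\Omega_w,\qquad\mathcal E^w=\mathcal Q_w\mathcal E\mathcal Q_w.$$
The matrix $\Omega_w$ has rank at most $2$. For every $D$ we have $w^\top(\mathcal E^wD)w=0$, and
$$(\mathcal E-\mathcal E^w)D=\langle\Omega_w,D\rangle\,\mathcal E\Omega_w-c\,\langle\mathcal B\Omega_w,\mathcal B\mathcal Q_wD\rangle\,\Omega_w.\tag{16}$$

Run the auxiliary process with $\mathcal E^w$ and the same $\xi$. Denote it by $\hat X^w,\hat E^w,\hat F^w$, and put $\Delta_t^w=\hat X_t^w-M_+$. It depends only on $(\mathcal B\mathcal Q_w,\xi)$, and this pair is independent of $\mathcal B\Omega_w\sim N(0,I/m)$. A Gaussian tail bound and a union bound give, with probability at least $1-e^{-\ell}$,
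$$|\langle\mathcal B\Omega_w,\mathcal B\mathcal Q_w\Delta_t^w\rangle|\le3\sqrt{n\ell/m}\,\|\mathcal B\mathcal Q_w\Delta_t^w\|\qquad(w\in\mathcal N,\ t<T).$$

Assume this event, (3), and regularity of $\xi$. By Lemma 7(a), $\Delta_t^w$ has rank at most $2r$ and norm at most $6\gamma_t$. Thus $|\langle\Omega_w,\Delta_t^w\rangle|\le C\gamma_t$, and (3) gives $\|\mathcal B\mathcal Q_w\Delta_t^w\|\le C\sqrt r\,\gamma_t$. From (16),
$$\|(\mathcal E-\mathcal E^w)\Delta_t^w\|_{(2r)}\le C\big(\delta+\sqrt{nr\ell/m}\big)\gamma_t\le C\ell^{-14}\gamma_t.\tag{17}$$

We prove by induction that $[\hat F-\hat F^w]_t\le\varepsilon$ for all $w$. This is trivial for $t=0$. If it holds at $t$, Lemma 7(b) gives $\|\hat X_t-\hat X_t^w\|_F\le\gamma_t$. By (3) and (17),
$$\|\hat E_t-\hat E_t^w\|_{(2r)}\le C\ell^{-14}\gamma_t.$$
Since $w^\top\hat E_t^ww=0$, the net bound gives $\|\hat E_t\|\le C\ell^{-14}\gamma_t$. The same bound follows for each $\hat E_t^w$. So none of the processes is reset at time $t$, and (4) gives
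$$\|\hat F_t-\hat F_t^w\|_{(2r)}\le C\ell^{-14}\gamma_t\le\varepsilon\gamma_t.$$
The constants do not depend on $t$, so the induction closes. ∎

## 7. Coupling with gradient descent

Set $W_0=O(\hat F)^\top\xi$.

**Lemma 9.** The entries of $W_0$ are independent $N(0,e^{-2L})$ variables, independent of $\mathcal A$.

*Proof.* This is the standard argument for adaptive Gaussian queries. Condition on $\mathcal A$. By (8), the row $O_i$ depends only on the $\hat F_s$ with $s<\tau_i$. These depend only on rows $\xi_j$ with $\tau_j<\tau_i$, and all such rows have $j<i$.

Fix $K\in\mathbb R^{n\times k}$. Integrating over $\xi_n,\dots,\xi_1$ in that order gives
$$\mathbb E\prod_i\exp\Big(\mathrm i\langle O_iK,\xi_i\rangle+\tfrac12e^{-2L}\|O_iK\|^2\Big)=1.$$
Since $O$ is orthogonal, $\sum_i\|O_iK\|^2=\|K\|_F^2$. Therefore $\mathbb E\,e^{\mathrm i\langle K,W_0\rangle}=\exp(-\frac12e^{-2L}\|K\|_F^2)$ for every $\mathcal A$. ∎

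It therefore suffices to analyze gradient descent (1) from this $W_0$.

**Lemma 10.** On the event of Lemma 8, gradient descent satisfies, for all $t<T$,
$$\|X_t-M_+\|\le6\gamma_t,\qquad\|E_t\|\le\gamma_t/2,\qquad\sigma_{r+1}(X_t)\le e^{-L}.$$

*Proof.* Write $F_t=\mathcal F(X_t,E_t)$ and $t'=\lfloor(1-\theta)t\rfloor$. Define $j(0)=0$ and $j(t)=1+j(t')$ for $t\ge1$. The function $j$ is nondecreasing, and $j(t)\le\ell^2+1$ for $t\le T$. Put
$$\beta_t=\omega e^{13\ell j(t)}\le e^{-\ell^4/6}.$$
We prove by induction that
$$\|F_t-\hat F_t\|_{(2r)}\le\beta_t\gamma_t.\tag{18}$$

Assume (18) at all times before $t$. Keep $W_0$ fixed, and move the first $t$ terms of $\hat F$ linearly to those of $F$. By Lemma 8, this path is admissible. It satisfies
$$[\dot F]_t\le\beta_t,\qquad[\dot F]_{t'}\le e^{-13\ell}\beta_t.$$
For $s\le t$, the matrix $Z_s=R_sW_0$ starts at $\Phi_s(\hat F)\xi$ and moves by at most $C\ell^7\beta_t\|\xi\|$. By (15), it remains $s$-good. Lemma 6 now gives the first and third conclusions at time $t$.

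To compare $X_t$ with $\hat X_t$, we separate recent perturbations from older ones. Write $Z_s=KR_{s'}W_0$ with $K=R_sR_{s'}^{-1}$. In Lemma 5 take
$$\rho_s=\dot KK^{-1},\qquad\zeta_s=K\dot R_{s'}W_0.$$
If $s\ge\ell$, then $\phi_s$ is $s'$-Lipschitz. If $s<\ell$, then $a_s$ is a scalar matrix. In both cases Lemma 3 gives
$$\|a_s\rho_sa_s^{-1}\|_{(2r)}\le C\ell^7\beta_t.$$
It also gives
$$e^\ell\|\underline a_s\zeta_s\|_F\le e^\ell\cdot e^{L+6\ell}\cdot C\ell^7[\dot F]_{t'}\cdot e^{-L+3\ell}\le\beta_t.$$

Lemmas 5 and 7(c) show that $D=X_t-\hat X_t$ satisfies $\|D\|_{(2r)}\le\ell^{10}\beta_t\gamma_t$. Also $\sigma_{2r+1}(D)\le e^{-L}$. Splitting $D$ into its best rank-$2r$ approximation and the remainder gives
$$\|E_t-\hat E_t\|_{(2r)}\le\delta\big(\|D\|_{(2r)}+ne^{-L}\big)\le2\ell^{-4}\beta_t\gamma_t.$$
With Lemma 8, this proves the bound on $E_t$. Finally, (4) gives $\|F_t-\hat F_t\|_{(2r)}\le C\ell^{-4}\beta_t\gamma_t$, which proves (18). ∎

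Theorem 1(a) follows from Lemma 10, inequality (2), and $L\le3\ell^5$.

## 8. Geometric convergence

For $X\succeq0$, write $\Delta=X-M_+$ and $S=\Delta+M_--\mathcal E\Delta$. Define
$$\mathcal L(X)=\tfrac14\langle\Delta,\Delta-\mathcal E\Delta\rangle+\tfrac12\langle M_-,X\rangle,\qquad\mathcal U(X)=(I-S)X(I-S).$$
Then $\nabla\mathcal L=S/2$ and $X_{t+1}=\mathcal U(X_t)$. If $\operatorname{rank}X\le r$, then (3) gives $\mathcal L(X)\ge\|\Delta\|_F^2/5$.

**Lemma 11.** Assume (3). If $X\succeq0$ has rank at most $r$, $\|\Delta\|\le\nu_r/2$ and $\|\mathcal E\Delta\|\le\mu$, then
$$\mathcal L(\mathcal U(X))\le(1-\nu_r/80)\,\mathcal L(X).$$

*Proof.* Write $X=WW^\top$ with $W\in\mathbb R^{n\times r}$. Then $\sigma_r(W)^2\ge\nu_r/2$. Let $\Pi$ be the projection onto the range of $W$, and put
$$\Delta_\perp=(I-\Pi)\Delta(I-\Pi)=-(I-\Pi)\Delta M_+^\dagger\Delta(I-\Pi).$$
Thus $\Delta_\perp\preceq0$ and $\|\Delta_\perp\|_F\le\|\Delta\|_F/2$.

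The matrix $K=(I-\Pi/2)\Delta W(W^\top W)^{-1}$ satisfies
$$KW^\top+WK^\top=\Delta-\Delta_\perp,\qquad\|K\|_F^2\le2\|\Delta\|_F^2/\nu_r\le10\mathcal L(X)/\nu_r.$$
By (3),
$$2\langle SW,K\rangle=\langle S,\Delta-\Delta_\perp\rangle\ge(\tfrac34-\delta)\|\Delta\|_F^2+\langle M_-,X\rangle\ge\mathcal L(X).$$
Cauchy–Schwarz gives $\|SW\|_F^2\ge\nu_r\mathcal L(X)/40$.

Let $D=\mathcal U(X)-X$. It has rank at most $2r$. Since $\|S\|,\|W\|^2\le C\mu$, we have $\|D\|_F^2\le C\mu\|SW\|_F^2$. Therefore
$$\mathcal L(X+D)-\mathcal L(X)=\tfrac12\langle S,D\rangle+\tfrac14\langle D,D-\mathcal ED\rangle\le-(1-C\mu)\|SW\|_F^2.$$
As $C\mu\le1/2$, the lemma follows. ∎

**Proof of Theorem 1(b) and (c).** The assumption $t_\star<T$ implies $\nu_r\ge e^{-\ell}$. Let $t_1=\lceil24L/\nu_r\rceil$. By Lemma 10, for $t_1\le t<T$ we have $\|X_t-M_+\|\le\nu_r/4$ and $\|E_t\|\le\mu/2$.

The best rank-$r$ approximation of $X_t$ is within $e^{-L}$ of $X_t$ in operator norm. It therefore satisfies the hypotheses of Lemma 11. On $\{\|X\|\le1\}$, the polynomials $\mathcal L$ and $\mathcal L\circ\mathcal U$ are $Cn^C$-Lipschitz, because $\|\mathcal ED\|\le n\|D\|$. Hence
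$$\mathcal L(X_{t+1})\le(1-\nu_r/80)\mathcal L(X_t)+e^{-L/2},\qquad\|X_t-M_+\|_F^2\le5\mathcal L(X_t)+e^{-L/2}.$$
When $k=r$, both additive terms are absent.

We have $\mathcal L(X_{t_1})\le n\le e^\ell$ and $t_\star-t_1\ge400\ell/\nu_r$. So for $t_\star\le t<T$,
$$\mathcal L(X_t)\le\frac{\nu_r^2}{20}(1-\nu_r/80)^{t-t_\star}+80e^{\ell-L/2}.$$
Together with (2), this proves (b).

If $k=r$, then $\mathcal L(X_{t_\star})\le\nu_r^2/20$. Whenever $\mathcal L(X_t)\le\nu_r^2/20$, we have $\|X_t-M_+\|_F\le\nu_r/2$, and (3) gives $\|E_t\|\le\mu$. By induction, Lemma 11 applies at every time $t\ge t_\star$. This proves (c). ∎

## 9. Proof of Proposition 2

Fix a unit vector $v$ and put $\Pi=I-vv^\top$. The map
$$\mathcal E(D)=\frac\delta{\sqrt{r-1}}\big(\langle\Pi,D\rangle vv^\top+\langle vv^\top,D\rangle\Pi\big)$$
is self-adjoint and has norm $\delta$. Take $\mathcal A$ with $\mathcal A^*\mathcal A=\mathrm{Id}-\mathcal E$. With $E_t=\mathcal E(M_t-I)$, a gradient step is
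$$U_{t+1}=\tfrac12\big(I+2\eta(I-M_t)\big)U_t+\tfrac12(I+2\eta E_t)U_t.$$

If $\|U_t\|\le1$, then $-qI\preceq E_t\preceq0$. The function $s\mapsto s(1+2\eta(1-s^2))$ is increasing on $[0,1]$. Hence $\|U_{t+1}\|\le\min(1,(1+\eta)\|U_t\|)$. In particular, $\|M_t\|\le1/2$ for $t\le t_0:=\lfloor(L_0-1)/\eta\rfloor$.

The vector $v$ is an eigenvector of $E_t$. Its eigenvalue $e_t$ always lies in $[-q,0]$, and $e_t\le-q/2$ for $t\le t_0$. We have
$$v^\top U_{t+1}=v^\top U_t\big((1+\eta+\eta e_t)I-\eta U_t^\top U_t\big),$$
and the matrix in parentheses is PSD. So for $t\ge t_0$,
$$\|v^\top U_t\|\le\|U_0\|\exp(\eta t-\eta qt_0/2).$$
Thus $v^\top M_tv\le1/2$ for all $t\le qt_0/2$. Since $t_0\ge L_0/(4\eta)$, the proposition follows. ∎

## References

1. S. Tu, R. Boczar, M. Simchowitz, M. Soltanolkotabi, B. Recht. Low-rank solutions of linear matrix equations via Procrustes Flow. ICML 2016.
2. D. Stöger, Y. Zhu. Non-convex matrix sensing: breaking the quadratic rank barrier in the sample complexity. COLT 2025; arXiv:2408.13276.
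3. J.-F. Cai, T. Wu, R. Xia. Fast non-convex matrix sensing with optimal sample complexity. UAI 2025.
4. Z. Li, M. Huang. Scaled gradient descent for ill-conditioned low-rank matrix recovery with optimal sampling complexity. arXiv:2604.00060.
5. X. Wu, J.-F. Cai, Z. Xu, Z. Yang. Rank-optimal sample complexity of Riemannian Gauss–Newton for low-rank matrix recovery. arXiv:2611.01542.
6. D. Stöger, M. Soltanolkotabi. Small random initialization is akin to spectral learning. NeurIPS 2021; arXiv:2106.15013. (Their $\kappa$ is the square root of ours.)
7. M. Soltanolkotabi, D. Stöger, C. Xie. Implicit balancing and regularization: generalization and convergence guarantees for overparameterized asymmetric matrix sensing. arXiv:2303.14244.
8. J. S. Wind. Implicit regularization makes overparameterized asymmetric matrix sensing robust to perturbations. arXiv:2309.01796.
9. S. Bhojanapalli, B. Neyshabur, N. Srebro. Global optimality of local search for low rank matrix recovery. NeurIPS 2016.
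10. S. S. Du, C. Jin, J. D. Lee, M. I. Jordan, B. Póczos, A. Singh. Gradient descent can take exponential time to escape saddle points. NeurIPS 2017.
11. Z. Benzaid, D. A. Lutz. Asymptotic representation of solutions of perturbed systems of linear difference equations. Stud. Appl. Math. 77 (1987).
12. E. J. Candès, Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. IEEE Trans. Inform. Theory 57 (2011).
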